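\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Counting sinks and sources of polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine asymptotically how many sinks and sources a polynomial vector field of degree $d$ on $\R^n$ can have. The maximal number of sinks is $d^n/2+O(d^{n-1})$, and it is exactly $d^n/2$ when $n$ is odd and $d$ is even. The possible pairs of numbers of sinks and sources, divided by $d^n$, fill out a triangle when $n\ge4$ is even and a pentagon when $n\ge3$ is odd. In particular, a field on $\R^3$ can have $\frac56d^3+O(d^2)$ sinks and sources in total, and no more. The extremal fields are obtained from a degeneration in which the stability of each zero is read off from signs attached to a point of a grid.
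\end{abstract}
\maketitle
\tableofcontents

\noindent
\textbf{Notation.}
The integers $n\ge2$ and $d\ge2$ are the dimension and the degree. The constants implied by $O(\cdot)$ depend only on $n$. We put $\Lambda=\{0,1,\dots,d-1\}^n$ and $D=n(d-1)$. The \emph{level} of $p\in\Lambda$ is $|p|=p_1+\dots+p_n$. For an integer $e\ge0$, we put
\[
\Pi(e)=\sharp\{p\in\Lambda \mid D-e\le 2|p|\le D+e\}.
\]
Finally,
\[
\gamma_n=\vol\big\{x\in[-\tfrac12,\tfrac12]^n \;\big|\; -\tfrac12\le x_1+\dots+x_n\le\tfrac12\big\}.
\]

\section{Introduction}
A polynomial vector field of degree $d$ on $\R^n$ has at most $d^n$ isolated zeros. We ask how many of them can be sinks, and more generally which numbers of sinks and sources can occur together.

The sum of the Poincar\'e indices of the zeros is well understood. Following Petrovskii and Oleinik \cite{PO} and Arnold \cite{A}, Khovanskii \cite{K} found sharp bounds for it in every dimension. However, the Poincar\'e index records only the sign of the Jacobian determinant, while stability is a condition on all the eigenvalues. In the plane, Itenberg and Shustin \cite{IS} classified the possible collections of non-degenerate zeros by a version of Viro's gluing method. For $n\ge3$, as far as we know, even the leading term of the maximal number of sinks has not been determined. Khovanskii's bound allows about $d^n/2$ sinks. Products of fields on lines and planes have at most about $2^{-\lceil n/2\rceil}d^n$.

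We close this gap. For all $n$ and $d$, there is a field with $d^n$ real hyperbolic zeros, $\lceil d^n/2\rceil$ of which are sinks. This is the exact maximum when $n$ is odd and $d$ is even. In the other cases it is asymptotically the maximum, both for $d\to\infty$ and for $n\to\infty$.

When sinks and sources are counted together, the answer depends on the parity of $n$. For even $n$, both have positive Jacobian determinant, and they share one half of the zeros. For odd $n$, the sum of the Poincar\'e indices would allow almost every zero to be a sink or a source. This does not happen. The maximal total number is
\[
\tfrac12(1+\gamma_n)\,d^n+O(d^{n-1}),
\]
and the coefficient is $5/6$, $31/40$, $233/315$ for $n=3,5,7$. We show that there is no further asymptotic restriction on the pair of numbers. In dimension three, this gives the complete asymptotic classification of the collections of zeros when all the $d^3$ zeros are real. In every dimension, we also realize all the asymptotic distributions allowed by the Morse inequalities.

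Our upper bounds are an application of the method of \cite{PO,A,K}. The grid, and a function of the level which alternates on a central slab, also come from Khovanskii's examples. The new point is a way to turn a sign pattern on the grid into a stability pattern. We arrange the equations of the grid cyclically, as in feedback systems, so that the linear part becomes nilpotent at all the points of the grid at once. A small perturbation then hardly moves the zeros, but it decides the eigenvalues. After a rescaling, the limit of the linear part contains a tridiagonal block of the kind used by Schwarz \cite{S} in stability theory, and a single polynomial controls $n-1$ eigenvalues simultaneously.

We do not determine the term of order $d^{n-1}$ in general, nor all the distributions of saddles for $n\ge4$. Our fields are not gradients, so the results do not answer the corresponding question for local minima of polynomials.

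Section 2 fixes the terminology, and Section 3 proves the upper bounds. Section 4 contains the linear algebra. In Section 5 we construct the degeneration and compute the type of each zero. Section 6 gives the main theorem, followed by examples and two variations.

\section{Zeros of polynomial vector fields}
A \emph{field of degree $d$} is a map $V=(f_1,\dots,f_n):\R^n\to\R^n$ whose components are polynomials of degree at most $d$. We write $dV$ for the Jacobian matrix and $J=\det dV$.

\begin{defn}
A real zero $p$ of $V$ is \emph{hyperbolic} if $dV(p)$ has no eigenvalue on the imaginary axis. Its \emph{type} is the number of eigenvalues with positive real part, counted with multiplicity. A zero of type $0$ is a \emph{sink}, and a zero of type $n$ is a \emph{source}. We denote by $m_j(V)$ the number of hyperbolic zeros of type $j$.
\end{defn}

Since non-real eigenvalues come in conjugate pairs, a zero of type $j$ satisfies
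\begin{equation}\label{parity}
\sgn J(p)=(-1)^{n-j}.
\end{equation}
A hyperbolic zero persists, with its type, under a small perturbation of the field.

\begin{defn}
A field of degree $d$ is \emph{general} if the homogeneous parts of degree $d$ of $f_1,\dots,f_n$ have no common zero in $\C^n\setminus\{0\}$, and $J$ does not vanish at any complex zero of $V$. It is \emph{maximal} if, in addition, all its complex zeros are real and hyperbolic.
\end{defn}

By B\'ezout's theorem, a general field has exactly $d^n$ complex zeros. General fields are dense. Indeed, a small perturbation makes the resultant of the parts of degree $d$ nonzero. The critical values of $V:\C^n\to\C^n$ lie in a proper algebraic subset, so it then suffices to subtract a suitable small real constant vector.

We will use the following facts about the grid.

\begin{lem}\label{grid}
\begin{enumerate}
\item[(i)] Each level contains at most $d^{n-1}$ points of $\Lambda$. The number of points of even level is $\lceil d^n/2\rceil$.
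\item[(ii)] Suppose that $X\subset\Lambda$ meets each line parallel to the $x_n$-axis in a set of consecutive points. Then the numbers of points of $X$ of even and of odd level differ by at most $d^{n-1}$.
\item[(iii)] $\Pi(0)\le d^{n-1}$, and $\Pi(0)=0$ if $D$ is odd.
\item[(iv)] $\Pi(d-1)=\gamma_nd^n+O(d^{n-1})$.
\end{enumerate}
\end{lem}
\begin{proof}
The grid lies on $d^{n-1}$ lines parallel to the $x_n$-axis, and along each of them the level increases by steps of one. Also $\sum_{p\in\Lambda}(-1)^{|p|}$ is $1$ for odd $d$ and $0$ for even $d$. These facts give (i), (ii) and (iii).

For (iv), divide $[-\frac12,\frac12]^n$ into $d^n$ equal cubes, indexed by $\Lambda$. The sum of the coordinates of the center of the cube $p$ is $(|p|-D/2)/d$. The cubes which meet one of the hyperplanes $\sum x_i=\pm\frac12$ belong to at most $2(n+1)$ levels. Any other cube lies between these hyperplanes if and only if it is counted by $\Pi(d-1)$. Now use (i).
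\end{proof}

\section{Constraints for the zeros}
We recall the Euler--Jacobi formula (see \cite{GH}, Chapter 5, Section 2).

\begin{thm}\label{EJ}
Let $V$ be a general field of degree $d$, and let $Z\subset\C^n$ be its set of zeros. Then $\sum_{p\in Z}g(p)/J(p)=0$ for every polynomial $g$ of degree less than $D$. \qed
\end{thm}

The next proposition is a form of the Petrovskii--Oleinik--Khovanskii inequality \cite{K}. We include the proof.

\begin{prop}\label{signature}
Let $V$ be a general field of degree $d$, and let $w$ be a real polynomial of degree at most $e$. The number of real zeros of $V$ at which $wJ>0$ is at most $\frac12(d^n+\Pi(e))$.
\end{prop}
\begin{proof}
The algebra $A=\R[x]/(f_1,\dots,f_n)$ has dimension $d^n$. It is the algebra of functions $Z\to\C$ which commute with complex conjugation. Let $A_k$ be the image in $A$ of the polynomials of degree at most $k$, with $A_k=0$ for $k<0$.

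The parts $\bar f_i$ of degree $d$ form a regular sequence. So the graded algebra $\R[x]/(\bar f_1,\dots,\bar f_n)$ has Hilbert series $(1+u+\dots+u^{d-1})^n$. It maps onto $\bigoplus_k A_k/A_{k-1}$, and this map is an isomorphism because both sides have dimension $d^n$. Hence
\[
\dim A_k=\sharp\{p\in\Lambda\mid |p|\le k\}.
\]
Let $k$ be the largest integer with $2k<D-e$. The central symmetry of $\Lambda$ exchanges the levels $l$ and $D-l$, so $\dim A_k=\frac12(d^n-\Pi(e))$.

Consider the real quadratic form
\[
Q(g)=\sum_{p\in Z}\frac{w(p)g(p)^2}{J(p)}
\]
on $A$. It vanishes on $A_k$ by Theorem \ref{EJ}. It is positive definite on the subspace of functions supported on the real zeros with $wJ>0$. These two subspaces meet only in $0$, so the dimension of the latter is at most $d^n-\dim A_k$.
\end{proof}

\begin{cor}\label{upper}
Every field $V$ of degree $d$ satisfies the following.
\begin{enumerate}
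\item[(i)] Each of $\sum_{j\ \mathrm{even}}m_j(V)$ and $\sum_{j\ \mathrm{odd}}m_j(V)$ is at most $\frac12(d^n+\Pi(0))$.
\item[(ii)] If $n$ is odd, then $m_0(V)+m_n(V)\le\frac12(d^n+\Pi(d-1))$.
\end{enumerate}
\end{cor}
\begin{proof}
Since hyperbolic zeros persist, we may assume that $V$ is general. For (i), take $w=\pm1$ and use \eqref{parity}. For (ii), let $w$ be the trace of $dV$, which has degree at most $d-1$. At a source, $w$ and $J$ are both positive. At a sink, they are both negative, because $n$ is odd.
\end{proof}

\section{Tridiagonal matrices}
Let $a_2,\dots,a_{n-1}$, $b_2,\dots,b_{n-1}$ and $c$ be nonzero real numbers. We consider the matrix
\begin{equation}\label{B}
B=\begin{pmatrix}
0&-b_2&&\\
a_2&\ddots&\ddots&\\
&\ddots&0&-b_{n-1}\\
&&a_{n-1}&c
\end{pmatrix}
\end{equation}
of size $n-1$, with rows and columns numbered from $2$ to $n$. Its nonzero entries are $B_{i+1,i}=a_i$, $B_{i,i+1}=-b_i$ and $B_{nn}=c$. For $n=2$, we have $B=(c)$. Define
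\begin{equation}\label{h}
h_n=c,\qquad h_i=\frac{a_i}{b_i}\,h_{i+1}\quad(2\le i\le n-1).
\end{equation}
The following is Schwarz's criterion \cite{S}.

\begin{lem}\label{schwarz}
The matrix $B$ has no eigenvalue on the imaginary axis. The number of its eigenvalues with positive real part equals the number of positive terms among $h_2,\dots,h_n$.
\end{lem}
\begin{proof}
Let $y(s)$ be a nonzero complex solution of $y'=By$. The last coordinate $y_n$ does not vanish identically. Otherwise the last equation would give $y_{n-1}\equiv0$, the preceding one would give $y_{n-2}\equiv0$, and so on.

Put $H(y)=\sum h_i|y_i|^2$. Since $h_ib_i=h_{i+1}a_i$, the off-diagonal terms cancel in the derivative, and
\[
\frac{d}{ds}H(y(s))=2c^2|y_n(s)|^2.
\]
As $y_n$ is analytic, $H(y(s))$ is strictly increasing. An eigenvector with an eigenvalue on the imaginary axis would give a solution on which $H$ is constant. So there is no such eigenvalue.

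Thus $\C^{n-1}=E_+\oplus E_-$, where $E_+$ and $E_-$ are the sums of the generalized eigenspaces for the eigenvalues with positive and negative real part. A solution in $E_+$ tends to $0$ as $s\to-\infty$, so $H$ is positive definite on $E_+$. A solution in $E_-$ tends to $0$ as $s\to+\infty$, so $H$ is negative definite on $E_-$. Therefore $H$ has signature $(\dim E_+,\dim E_-)$.
\end{proof}

\section{Degeneration to the grid}
\subsection{The family of fields}
Put
\[
P(u)=\prod_{k=0}^{d-1}(k-u).
\]
Its roots are simple, and
\begin{equation}\label{Pprime}
\sgn P'(k)=(-1)^{k+1}\qquad(0\le k\le d-1).
\end{equation}

\begin{defn}\label{datum}
A \emph{sign datum} is a collection $(r_2,\dots,r_{n-1},w)$ of real polynomials in $x_1,\dots,x_n$ with the following properties.
\begin{enumerate}
\item[(i)] Each of them has degree at most $d-1$ and has no zero on $\Lambda$.
\item[(ii)] $r_i$ depends only on $x_1,\dots,x_i$.
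\end{enumerate}
For $p\in\Lambda$, we put
\[
h_i(p)=w(p)\prod_{l=i}^{n-1}\frac{P'(p_l)}{r_l(p)}\qquad(2\le i\le n),
\]
and we denote by $\nu(p)$ the number of positive terms among $h_2(p),\dots,h_n(p)$.
\end{defn}

Given a sign datum, let $W=\int_0^{x_n}w\,dx_n$. For $t>0$, define a field $V_t=(f_1,\dots,f_n)$ of degree $d$ by
\begin{equation}\label{family}
\begin{aligned}
f_1&=(-1)^{n-1}t^{n+1}P(x_n),\\
f_i&=P(x_{i-1})-t^2x_{i+1}r_i(x_1,\dots,x_i)\qquad(2\le i\le n-1),\\
f_n&=P(x_{n-1})+tW(x).
\end{aligned}
\end{equation}

\subsection{Deforming the zeros}
\begin{lem}\label{zeros}
For small $t>0$, the field $V_t$ is general and all its zeros are real. They can be written as $p(t)$, $p\in\Lambda$, with $p(t)\to p$ as $t\to0$. The sign of $\det dV_t$ at $p(t)$ is $(-1)^{n+|p|}$.
\end{lem}
\begin{proof}
Let $U_t=(P(x_n),f_2,\dots,f_n)$. For $t>0$ it has the same zeros as $V_t$, and it is general if and only if $V_t$ is. At $t=0$ it is $(P(x_n),P(x_1),\dots,P(x_{n-1}))$. This field is general, and its set of zeros is $\Lambda$.

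By the implicit function theorem, each $p\in\Lambda$ deforms to a simple real zero $p(t)$ of $U_t$. The resultant of the parts of degree $d$ remains nonzero for small $t$. So there is no other complex zero, by B\'ezout's theorem.

A cycle of length $n$ has sign $(-1)^{n-1}$. Hence
\[
t^{-n-1}\det dV_t(p(t))=(-1)^{n-1}\det dU_t(p(t))\longrightarrow\prod_{i=1}^nP'(p_i),
\]
and the last assertion follows from \eqref{Pprime}.
\end{proof}

\subsection{The types of the zeros}
\begin{prop}\label{types}
For small $t>0$, the field $V_t$ is maximal. The type of $p(t)$ is the one of the two numbers $\nu(p)$ and $\nu(p)+1$ which has the same parity as $|p|$.
\end{prop}
\begin{proof}
Since $\Lambda$ is finite, it suffices to treat one point $p$. Let $T$ be the diagonal matrix with entries $t,t^2,\dots,t^n$, and put
\[
M(t)=t^{-1}\,T\,dV_t(p(t))\,T^{-1},\qquad\text{so that}\qquad
M(t)_{ij}=t^{i-j-1}\,\frac{\partial f_i}{\partial x_j}(p(t)).
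\]
The eigenvalues of $dV_t(p(t))$ are those of $M(t)$ multiplied by $t>0$. We compute the limit of $M(t)$ as $t\to0$, row by row.

In the first row, only the entry $(1,n)$ is nonzero. It equals $(-1)^{n-1}tP'(p_n(t))$ and tends to $0$.

Let $2\le i\le n-1$. The entries $(i,j)$ with $j>i+1$ vanish by Definition \ref{datum} (ii). The entry $(i,i+1)$ is $-r_i(p(t))$. For $j\le i$, the contribution of the term $-t^2x_{i+1}r_i$ to the entry $(i,j)$ carries the factor $t^{i-j+1}$ and tends to $0$. The term $P(x_{i-1})$ contributes only $P'(p_{i-1}(t))$, in the entry $(i,i-1)$.

In the last row, the term $tW$ contributes $t^{n-j}\partial W/\partial x_j$ to the entry $(n,j)$. This tends to $w(p)$ for $j=n$ and to $0$ for $j<n$. The term $P(x_{n-1})$ contributes only $P'(p_{n-1}(t))$, in the entry $(n,n-1)$.

Therefore
\[
\lim_{t\to0}M(t)=\begin{pmatrix}0&0\\ *&B\end{pmatrix},
\]
where $B$ is the matrix \eqref{B} with $a_i=P'(p_i)$, $b_i=r_i(p)$ and $c=w(p)$. The numbers \eqref{h} for this matrix are the $h_i(p)$. By Lemma \ref{schwarz}, the limit has $\nu(p)$ eigenvalues with positive real part, $n-1-\nu(p)$ eigenvalues with negative real part, and the simple eigenvalue $0$.

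For small $t$, the first $n-1$ eigenvalues stay in their half planes. The remaining one is the only eigenvalue of the real matrix $M(t)$ in a small disc around $0$, so it is real. It is nonzero by Lemma \ref{zeros}. Thus $p(t)$ is hyperbolic of type $\nu(p)$ or $\nu(p)+1$. By \eqref{parity} and Lemma \ref{zeros}, the type has the same parity as $|p|$.
\end{proof}

\section{Counting sinks and sources}
\subsection{Main theorem}
We apply Proposition \ref{types} to two kinds of sign data. The first realizes the distributions allowed by the Morse inequalities, in which the zeros come in pairs of adjacent types.

\begin{prop}\label{morse}
Let $q_0,\dots,q_{n-1}$ be nonnegative real numbers with sum $\frac12$, and put $q_{-1}=q_n=0$. For $d\ge4$, there is a maximal field $V$ of degree $d$ with
\[
m_j(V)=(q_{j-1}+q_j)\,d^n+O(d^{n-1})\qquad(0\le j\le n).
\]
\end{prop}
\begin{proof}
Choose numbers $-\frac12=\theta_0\le\theta_1\le\dots\le\theta_n=d-\frac12$ in $\frac12+\mathbb Z$ with $\theta_{j+1}-\theta_j=2q_jd+O(1)$. The sets
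\[
X_j=\{p\in\Lambda\mid\theta_j<p_1<\theta_{j+1}\}\qquad(0\le j\le n-1)
\]
partition $\Lambda$, and $\sharp X_j=2q_jd^n+O(d^{n-1})$. The polynomial
\[
R(u)=-\prod_{k=0}^{d-4}\big(k+\tfrac12-u\big)
\]
has degree $d-3$ and no integer root. By \eqref{Pprime}, it has the same sign as $P'$ at $0,1,\dots,d-3$. Define a sign datum by
\[
w=x_1-\theta_{n-1},\qquad r_i=(x_1-\theta_{i-1})(x_1-\theta_i)R(x_i).
\]

All but $O(d^{n-1})$ points of $\Lambda$ satisfy $p_i\le d-3$ for $2\le i\le n-1$. At such a point, descending induction on $i$ gives
\[
\sgn h_i(p)=\sgn(p_1-\theta_{i-1})\qquad(2\le i\le n).
\]
So $\nu(p)=j$ if the point belongs to $X_j$. By Proposition \ref{types} and Lemma \ref{grid} (ii), for small $t$ the set $X_j$ contributes $q_jd^n+O(d^{n-1})$ zeros of $V_t$ to each of the types $j$ and $j+1$, and $O(d^{n-1})$ zeros to the other types.
\end{proof}

The second kind exists in odd dimension. It pairs sinks directly with sources.

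\begin{prop}\label{slab}
Let $n$ be odd. Let $a,c,z$ be nonnegative real numbers with $a+c+z=\frac12$ and $2z\le\gamma_n$. For $d\ge4$, there is a maximal field $V$ of degree $d$ with
\[
m_0(V)=(a+z)\,d^n+O(d^{n-1}),\qquad m_n(V)=(c+z)\,d^n+O(d^{n-1}).
\]
\end{prop}
\begin{proof}
For $K\subset\{0,\dots,D\}$, let $N(K)$ be the number of points of $\Lambda$ whose level lies in $K$. Since $n$ is odd, the condition $D-(d-1)\le2k\le D+(d-1)$ defines an interval of exactly $d$ integers $k$. By Lemma \ref{grid} (iv), the value of $N$ on this interval is $\gamma_nd^n+O(d^{n-1})$. Removing one level changes $N$ by at most $d^{n-1}$. So, removing levels from one end, we find an interval $K_0$, possibly empty, with
\[
\sharp K_0\le d-3,\qquad N(K_0)=2zd^n+O(d^{n-1}).
\]
For the same reason, there is an integer $l$ such that the sets
\[
K_-=\{k\notin K_0\mid 0\le k<l\},\qquad K_+=\{k\notin K_0\mid l\le k\le D\}
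\]
satisfy $N(K_-)=2ad^n+O(d^{n-1})$ and $N(K_+)=2cd^n+O(d^{n-1})$.

Attach to a level $k$ the sign $(-1)^{k+1}$ if $k\in K_0$, the sign $-1$ if $k\in K_-$, and the sign $+1$ if $k\in K_+$. The sign can change between $k-1$ and $k$ only if one of them lies in $K_0$ or $k=l$. So there are at most $\sharp K_0+2\le d-1$ changes. Placing a root at the midpoint of each change, we obtain a real polynomial $\omega$ of degree at most $d-1$ which has these signs. Define a sign datum by
\[
w=\omega(x_1+\dots+x_n),\qquad r_i=P'(x_i).
\]
Then $h_i(p)=\omega(|p|)$ for all $i$. Thus $\nu(p)=0$ if $\omega(|p|)<0$, and $\nu(p)=n-1$ if $\omega(|p|)>0$. Since $n$ is odd, Proposition \ref{types} gives the following types for $p(t)$.
\[
\begin{array}{c|ccc}
 & |p|\in K_- & |p|\in K_0 & |p|\in K_+\\ \hline
|p|\text{ even} & 0 & 0 & n-1\\
|p|\text{ odd} & 1 & n & n
\end{array}
\]
Each of $K_-$, $K_0$, $K_+$ is a union of at most two intervals. So the assertion follows from Lemma \ref{grid} (ii).
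\end{proof}

Define a polygon $\Delta_n\subset\R_{\ge0}^2$ by
\[
\Delta_n=
\begin{cases}
\{(\sigma,\tau)\mid \sigma+\tau\le\frac12\} & (n\text{ even}),\\[2pt]
\{(\sigma,\tau)\mid \sigma\le\frac12,\ \tau\le\frac12,\ \sigma+\tau\le\frac12(1+\gamma_n)\} & (n\text{ odd}).
\end{cases}
\]
Let $S(n,d)$ be the maximal number of sinks of a field of degree $d$ on $\R^n$.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] We have
\[
\lceil d^n/2\rceil\le S(n,d)\le\tfrac12\big(d^n+\Pi(0)\big)\le\tfrac12(d^n+d^{n-1}).
\]
In particular, $S(n,d)=d^n/2$ if $n$ is odd and $d$ is even.
\item[(ii)] For every field $V$ of degree $d$, the point $(m_0(V),m_n(V))$ lies within distance $O(d^{n-1})$ of $d^n\Delta_n$.
\item[(iii)] Let $n\ge3$ and $d\ge4$. For every $(\sigma,\tau)\in\Delta_n$, there is a maximal field $V$ of degree $d$ with
\[
m_0(V)=\sigma d^n+O(d^{n-1}),\qquad m_n(V)=\tau d^n+O(d^{n-1}).
\]
\end{enumerate}
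\end{thm}
\begin{proof}
The upper bounds in (i), and the assertion (ii), follow from Corollary \ref{upper} and Lemma \ref{grid}. For the lower bound in (i), take the sign datum $w=-1$, $r_i=P'(x_i)$. Then $\nu$ vanishes on $\Lambda$. By Proposition \ref{types}, each of the $\lceil d^n/2\rceil$ points of even level gives a sink. If $n$ is odd and $d$ is even, then $D$ is odd and $\Pi(0)=0$.

We prove (iii). If $\sigma+\tau\le\frac12$, apply Proposition \ref{morse} with
\[
q_0=\sigma,\qquad q_1=\tfrac12-\sigma-\tau,\qquad q_{n-1}=\tau,
\]
and with the other $q_j$ equal to zero. If $\sigma+\tau>\frac12$, then $n$ is odd. In this case apply Proposition \ref{slab} with
\[
a=\tfrac12-\tau,\qquad c=\tfrac12-\sigma,\qquad z=\sigma+\tau-\tfrac12.
\]
Its hypotheses follow from the inequalities defining $\Delta_n$.
\end{proof}

\begin{cor}\label{three}
Let $n=3$. A vector $(\mu_0,\mu_1,\mu_2,\mu_3)\in\R_{\ge0}^4$ is the limit of $d^{-3}(m_0,m_1,m_2,m_3)$ along a sequence of maximal fields of degrees $d\to\infty$ if and only if
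\[
\mu_0+\mu_2=\mu_1+\mu_3=\tfrac12,\qquad \mu_0+\mu_3\le\tfrac56.
\]
\end{cor}
\begin{proof}
The complement of the slab in the unit cube consists of two tetrahedra of volume $\frac16$, so $\gamma_3=\frac23$. For a maximal field we have $\sum m_j=d^3$. So Corollary \ref{upper} (i) shows that $m_0+m_2$ and $m_1+m_3$ are both $\frac12d^3+O(d^2)$. The limit is therefore determined by $(\mu_0,\mu_3)$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
The ratio $\Pi(0)/d^n$ is the probability that a sum of $n$ independent variables, uniform on $\{0,\dots,d-1\}$, equals its mean. For fixed $d$ it tends to $0$ as $n\to\infty$, by the central limit theorem. So $S(n,d)\sim d^n/2$ also in this limit. For example, the maximal number of sinks of a quadratic field is asymptotic to $2^{n-1}$, with equality for odd $n$.
\end{rem}

\begin{rem}
Theorem \ref{main} (i) remains true if we count all asymptotically stable zeros, hyperbolic or not. Such a zero is isolated and has local degree $(-1)^n$ (\cite{KZ}, Section 52). After a small perturbation to a general field, each of them leaves at least one nearby zero with $(-1)^nJ>0$. So Proposition \ref{signature} gives the same upper bound.
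\end{rem}

\subsection{Examples in dimension three}
Let $n=3$. Let $\omega$ be a polynomial of degree $d-1$ with $\sgn\omega(k)=(-1)^{k+1}$ for $d-1\le k\le2d-2$, and let $\Omega$ be a primitive of $\omega$. The proofs in Section 5 use only that $\deg W\le d$ and $\partial W/\partial x_n=w$. So we may take $W=\Omega(x+y+z)$, and the family \eqref{family} becomes
\[
\dot x=t^4P(z),\qquad \dot y=P(x)-t^2zP'(y),\qquad \dot z=P(y)+t\,\Omega(x+y+z).
\]
All the roots of $\omega$ lie between $d-1$ and $2d-2$. For small $t$, the saddles therefore come from the levels $d-2,d-4,\dots$ and from the levels $2d-1,2d+1,\dots$ symmetric to them. A level $k\le d-1$ has $\binom{k+2}2$ points. So the total number of sinks and sources is
\[
d^3-2\left(\binom d2+\binom{d-2}2+\binom{d-4}2+\cdots\right),
\]
where the upper entries are at least $2$. The bound of Corollary \ref{upper} (ii) is $d^3-\binom{d+1}3$. For small $d$ the two numbers are as follows.
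\[
\begin{array}{c|ccccc}
d&2&3&4&5&6\\ \hline
\text{attained}&6&21&50&99&172\\
\text{upper bound}&7&23&54&105&181
\end{array}
\]

\subsection{Variations}
First, the components may have different degrees.

\begin{prop}
Let $d_1,\dots,d_n\ge1$. There is a field with $\deg f_i\le d_i$ which has $\lceil d_1\cdots d_n/2\rceil$ sinks. If $\sum(d_i-1)$ is odd, no such field has more.
\end{prop}
\begin{proof}
Put $P_i(u)=\prod_{k=0}^{d_i-1}(k-u)$, and consider
\[
f_1=(-1)^{n-1}t^{n+1}P_1(x_n),\qquad f_i=P_i(x_{i-1})-tx_i\quad(2\le i\le n).
\]
As in Lemma \ref{zeros}, each point $p$ of the corresponding grid of $d_1\cdots d_n$ points deforms to a zero at which $J$ has the sign $(-1)^{n+|p|}$. The matrix $M(t)$ in the proof of Proposition \ref{types} now tends to a lower triangular matrix with diagonal $(0,-1,\dots,-1)$. So for small $t$ the zero is hyperbolic of type $0$ or $1$, and it is a sink exactly when $|p|$ is even.

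The Euler--Jacobi formula holds for these degrees with $D=\sum(d_i-1)$. The proof of Proposition \ref{signature} then applies, with the Hilbert series $\prod(1+u+\dots+u^{d_i-1})$. If $D$ is odd and $e=0$, the subspace $A_k$ in that proof has half the dimension of $A$. This gives the upper bound.
\end{proof}

Second, the count of sinks applies to discrete dynamical systems. Call a fixed point of a map \emph{attracting} if all the eigenvalues of the differential there have absolute value less than $1$.

\begin{cor}
The maximal number of attracting fixed points of a polynomial map $\R^n\to\R^n$ of degree at most $d$ is $S(n,d)$.
\end{cor}
\begin{proof}
An attracting fixed point of $F$ is a sink of the field $F-\mathrm{id}$. Conversely, if $\operatorname{Re}\lambda<0$, then $|1+\epsilon\lambda|<1$ for small $\epsilon>0$. So all the sinks of a field $V$ are attracting fixed points of $\mathrm{id}+\epsilon V$ for small $\epsilon>0$.
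\end{proof}

\end{document}
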